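# Polynomial entropy and the volume of balls: removing the loss of one degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labrousse proved that the degree of growth of the volume of balls in the universal cover of a closed Riemannian manifold exceeds the polynomial entropy of the geodesic flow by at most one. We show that the extra unit can be removed on every manifold which is not aspherical. We then remove it for every non-flat metric on the three-torus. Flat metrics are therefore the only minimizers of the polynomial entropy on $\mathbb T^3$, which extends a theorem of Bernard and Labrousse on $\mathbb T^2$. Both bounds are sharp. On tori of any dimension, we also bound the entropy from below in terms of the singular set of the stable norm.

## 1. Introduction and main results

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension at least $2$, with universal cover $\widetilde M$. We write $\phi$ for the geodesic flow on the unit tangent bundle $SM$, which carries the Sasaki distance.

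### 1.1. Polynomial entropy and volume of balls

Let $G_t(\varepsilon)$ be the least number of $\varepsilon$-balls covering $SM$ for the distance $\max_{0\le s\le t}d(\phi_s v,\phi_s v')$. The *polynomial entropy* [Mar13] and the *degree of growth* of balls in $\widetilde M$ are
$$
h_{\rm pol}(\phi)=\sup_{\varepsilon>0}\limsup_{t\to\infty}\frac{\log G_t(\varepsilon)}{\log t},
\qquad
\tau(M)=\limsup_{t\to\infty}\frac{\log \operatorname{Vol}B(x,t)}{\log t}.
$$
The second number depends only on $\pi_1(M)$. The main theorem of [La11] is the inequality
$$
\tau(M)\le h_{\rm pol}(\phi)+1, \tag{1}
$$
and flat tori are cases of equality.

Frauenfelder, Labrousse and Schlenk [FLS15] later obtained a bound which also involves the homology of the loop space. It concerns the slow volume growth of the flow, a different invariant, and to our knowledge it does not transfer to $h_{\rm pol}$. In Section 3 we prove the following.

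**Theorem 1.** *If $\widetilde M$ is not contractible, then*
$$
\tau(M)\le h_{\rm pol}(\phi).
$$
*More precisely, for $x\in\widetilde M$ and small $\varepsilon>0$, there is $C$ such that $\operatorname{Vol}B(x,t)\le C\,G_t(\varepsilon)$ for all $t>0$.*

### 1.2. Entropy and flat metrics

It is natural to ask whether only flat metrics give equality in (1). After a partial result in [La12], Bernard and Labrousse [BL16] proved that every non-flat metric on $\mathbb T^2$ has $h_{\rm pol}\ge2$. We know of no such result in higher dimension. Section 5 settles dimension three.

**Theorem 2.** *If $M$ is finitely covered by $\mathbb T^3$ and $g$ is not flat, then*
$$
h_{\rm pol}(\phi)\ge 3=\tau(M).
$$

Thus a metric on $\mathbb T^3$ is flat if and only if $h_{\rm pol}=2$, and no value between $2$ and $3$ occurs.

The first step works in every dimension. In Section 4 we attach to a metric on $\mathbb T^n$ a subset $\Sigma$ of the unit sphere of its stable norm. It contains all the points of this sphere where the norm is not differentiable.

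**Theorem 3.** *If $g$ is a non-flat metric on $\mathbb T^n$, then $\Sigma\ne\emptyset$ and*
$$
h_{\rm pol}(\phi)\ge 2+\dim_H\Sigma .
$$

For $n=2$ this gives back [BL16] for smooth metrics. For $n=3$ it leaves the case $\dim_H\Sigma<1$, which is the main difficulty. There we show that the dual ball of the stable norm has a two-dimensional face, and we use a degree argument to build about $T^3/\log T$ separated geodesics near this face.

By (1), Theorem 1 and Gromov's polynomial growth theorem, $h_{\rm pol}(\phi)<\tau(M)$ forces $M$ to be aspherical with virtually nilpotent fundamental group. Among such manifolds, we do not decide the question for tori of dimension at least $4$, nor for groups which are not virtually abelian.

Several ideas come from earlier work.

- Bounding lengths of geodesics by Pontryagin products is due to Švarc [Sv58]. Lemma 3.1 is in the spirit of the depth theorem of [FHLT89].
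- Separating orbits by their times of passage through a region is the method of [Mar13] and [BL16].
- The use of Sard's theorem on Aubry sets comes from [BIK97] and [FFR09]. Lemma 5.2 is a case of the semicontinuity studied in [Be10], and Lemma 5.3 adapts an argument of [BIK97].

## 2. Polynomial entropy

This section contains two counting tools. From now on, geodesics have unit speed and $\varepsilon<1$ is smaller than a tenth of the injectivity radius. The letter $C$ denotes constants which may change from line to line.

An *$L$-packet* is a set of geodesics of $M$, any two of which stay within distance $2\varepsilon$ during $[-L,L]$. The set of all geodesics is a union of $G_{2L}(\varepsilon)$ such packets. If lifts of two members of a packet are $2\varepsilon$-close at one time of $[-L,L]$, they are so during the whole interval.

Let $W\subset M$, let $W'$ be its open $3\varepsilon$-neighbourhood, and let $N>0$. A time $t\in[-L,L]$ is *marked* for $\gamma$ if $\gamma(t)\in W$ and $\gamma$ spends a time at most $N$ in $W'$ between $0$ and $t$.

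**Lemma 2.1.** *The times which are marked for some member of a given packet are covered by a number of unit intervals depending only on $N$ and $\varepsilon$.*

*Proof.* Let $0\le t_1<\dots<t_k$ be marked for members $\gamma_1,\dots,\gamma_k$, with $t_{j+1}-t_j\ge1$. For $j<k$, the geodesic $\gamma_k$ lies in $W'$ during $[t_j,t_j+\varepsilon)$. Hence $(k-1)\varepsilon\le N$. Negative times are treated in the same way. ∎

**Lemma 2.2.** *Taking the Riemannian product with a circle increases $h_{\rm pol}$ by at most $1$. Passing to a finite cover does not increase it.*

*Proof.* A geodesic of the product has the form $s\mapsto(\gamma(s\cos\theta),y+s\sin\theta)$ with $|\theta|\le\pi/2$. Its velocity on $[0,t]$ is determined up to $C\varepsilon$ by a dynamical ball containing $\dot\gamma(0)$, by $y$ up to $\varepsilon$, and by $\theta$ up to $\varepsilon/t$. For a cover of degree $k$, each small dynamical ball lifts to $k$ such balls. ∎

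## 3. Volume of balls on non-aspherical manifolds

Here we prove Theorem 1. The point is that the wave front issued from $x$ is coarsely dense in the whole ball which it has swept.

### 3.1. The loop space

**Lemma 3.1.** *Let $X$ be a simply connected manifold which is not contractible. For some field $\mathbb K$, the Pontryagin algebra $\Lambda=H_*(\Omega X;\mathbb K)$ contains a finitely generated subalgebra of infinite dimension.*

*Proof.* Choose $\mathbb K$ with $\widetilde H_*(X;\mathbb K)\neq0$. Let $p\ge2$ be the top degree of this homology, and let $0\ne\xi\in H_p(X;\mathbb K)$. Suppose that all finitely generated subalgebras of $\Lambda$ have finite dimension.

Finitely many homogeneous elements lie in a finite-dimensional graded subcoalgebra. They therefore lie in a finite-dimensional connected graded Hopf subalgebra. Such an algebra satisfies Poincaré duality [Mg83, Ch. 12]: each nonzero homogeneous $a$ has a nonzero multiple $aa'$ of top degree. This gives the following property.

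$(*)$ *If $a\neq0$ and $b_1,\dots,b_k$ are homogeneous with $\deg b_i>\deg a$, there is a homogeneous $a'$ with $aa'\ne0$ and $b_ia'=0$ for all $i$.*

The Serre spectral sequence of the path fibration is a spectral sequence of right $\Lambda$-modules, with $E^2=H_*(X;\mathbb K)\otimes\Lambda$. No nonzero differential arrives in column $p$, so $E^r_{p,*}\subset E^2_{p,*}$.

Suppose that $\xi\otimes a\in E^r$ with $a\ne0$. Then $d_r(\xi\otimes a)$ is represented by a finite sum $\sum\xi_i\otimes b_i$ with $\deg b_i=\deg a+r-1$. With $a'$ given by $(*)$, we get $d_r(\xi\otimes aa')=0$. So $\xi\otimes aa'$ is a nonzero element of $E^{r+1}$.

Starting from $a=1$ and $r=2$, we reach a nonzero element of $E^{p+1}_{p,*}=E^\infty_{p,*}$. This is impossible, since the path space is contractible. ∎

**Proposition 3.1.** *Assume that $\widetilde M$ is not contractible, and fix $x\in\widetilde M$. There is $D>0$ such that, for all $y\in\widetilde M$ and $t\ge d(x,y)$, some geodesic from $x$ to $y$ has length in $[t,t+D]$.*

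*Proof.* Let $a_1,\dots,a_k$ be homogeneous generators of the subalgebra given by Lemma 3.1. Represent them by cycles of piecewise smooth loops at $x$, of energy $\int_0^1|\dot\gamma|^2\le D^2$.

Let $\Omega$ be the space of piecewise smooth paths from $x$ to $y$, and $\Omega^t$ the subspace where the energy is at most $t^2$. The homology $H_*(\Omega;\mathbb K)$ is a free $\Lambda$-module, generated by the class $e$ of a point. Let $V_t$ be the image of $H_*(\Omega^t;\mathbb K)$ in it. Concatenating a loop and a path, with durations proportional to $D$ and $t$, shows that $a_iV_t\subset V_{t+D}$.

Suppose that no geodesic from $x$ to $y$ has length in $[t,t+D]$. By Morse theory [Mi63, §16], $\Omega^t$ has the homotopy type of a compact manifold with boundary, and its inclusion in $\Omega^{t+D}$ is a homotopy equivalence. Then $V_t$ is finite-dimensional, contains $e$, and is stable under all the $a_i$. This contradicts the choice of the $a_i$. ∎

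### 3.2. Proof of Theorem 1

By Proposition 3.1, each point of $B(x,t)$ is within distance $D$ of a point $\gamma(t)$, where $\gamma$ is a geodesic with $\gamma(0)=x$. If the initial vectors of two such geodesics project into the same dynamical $\varepsilon$-ball, their positions at time $t$ are $2\varepsilon$-close. Hence $B(x,t)$ is covered by $G_t(\varepsilon)$ balls of radius $D+2\varepsilon$. These have uniformly bounded volume. ∎

**Example 3.1.** The geodesic flow of the round sphere $S^k$, $k\ge2$, is periodic. By Lemma 2.2, the product metric on $S^k\times\mathbb T^r$ has $h_{\rm pol}\le r=\tau(S^k\times\mathbb T^r)$. So Theorem 1 is sharp, and the least polynomial entropy on this manifold is exactly $r$.

## 4. The stable norm and the polynomial entropy on tori

We first collect the facts from weak KAM theory which we need, and then prove Theorem 3. We lift $g$ from $\mathbb T^n$ to $\mathbb R^n$, and "periodic" means $\mathbb Z^n$-periodic.

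### 4.1. Stable norms and Aubry sets

The stable norm $\|\cdot\|$ satisfies Burago's estimate [Bu92]
$$
\big|\,d(x,y)-\|y-x\|\,\big|\le C. \tag{2}
$$
Let $\mathcal B\subset(\mathbb R^n)^*$ be the dual unit ball. A *normal* of $c\in\partial\mathcal B$ is a vector $h$ with $\|h\|=1=c\cdot h$.

A *subsolution of class $c$* is a $C^1$ function $u$ on $\mathbb R^n$ such that $u-c$ is periodic and $|du|\le1$. It is a *solution* if $|du|\equiv1$. Subsolutions of class $c$ exist exactly when $c\in\mathcal B$, and they satisfy $u(y)-u(x)=c\cdot(y-x)+O(1)$ uniformly. We use two known results.

**(A)** [Be07, Theorem B] For $c\in\partial\mathcal B$ there is a nonempty closed periodic set $\mathcal A(c)$, the Aubry set, which is a union of complete geodesics. On $\mathcal A(c)$, the gradient of every subsolution of class $c$ is the velocity of these geodesics. Some $C^{1,1}$ subsolution satisfies $|du|<1$ outside $\mathcal A(c)$.

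**(B)** [Fa03] The gradient lines of a solution are minimizing geodesics. Solutions are $C^{1,1}$, with a bound depending only on $g$. (At each point, $u$ is touched from above and from below by functions $\mathrm{const}\pm d(\cdot,y)$, with $y$ on the gradient line at a fixed small distance.)

We call $c\in\partial\mathcal B$ *full* if $\mathcal A(c)=\mathbb R^n$, and we write $\mathcal G$ for the set of full classes. A full class has only one subsolution $u_c$ up to constants, and it is a solution. We set $X_c=\nabla u_c$. Then $X_{-c}=-X_c$. By (B) and uniqueness, $X_c$ depends continuously on $c\in\mathcal G$ in the uniform topology.

A full class is an extreme point of $\mathcal B$. Indeed, if $c=\frac12(c'+c'')$, the mean of subsolutions of classes $c'$ and $c''$ is a solution. Their differentials therefore coincide, and $c'=c''$.

**Definition 4.1.** $\Sigma$ is the set of normals of the classes of $\partial\mathcal B\setminus\mathcal G$.

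If the norm is not differentiable at a unit vector $h$, then $h$ is normal to a non-extreme class, so $h\in\Sigma$.

**Lemma 4.1.** *If every class of $\partial\mathcal B$ is full, then $g$ is flat.*

*Proof.* For each $x$, the map $c\mapsto X_c(x)$ is a continuous odd map between spheres of dimension $n-1$. It is onto by Borsuk's theorem. So all geodesics of $\mathbb R^n$ are minimizing, and there are no conjugate points. Such a metric on a torus is flat [BI94]. ∎

### 4.2. Proof of Theorem 3

Lemma 4.1 gives $\Sigma\ne\emptyset$. For $x\in\mathbb Q^n$ and small rational $\varepsilon$, let $\Sigma_{x,\varepsilon}$ be the set of normals of those classes which have a subsolution with $|du|\le1-\varepsilon$ on $B(x,3\varepsilon)$. By (A), $\Sigma$ is the union of these countably many sets. Fix a nonempty one, and let $\nu(T)$ be the largest cardinality of a $1/T$-separated subset, $T$ being a large integer.

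Consider the points $th$, with $h$ in such a subset and $t$ an integer in $[2T,3T]$. They are $1$-separated for the stable norm. Choosing a nearest lattice point to each of them gives a set $Z\subset\mathbb Z^n$ with at least $T\nu(T)/C$ elements.

Let $z\in Z$ come from $th$, and let $c$ and $u$ be the corresponding class and subsolution. Let $\gamma_z:[0,\ell_z]\to\mathbb R^n$ minimize length from $x$ to $x+z$, and extend it to a complete geodesic. By (2), $\ell_z=t+O(1)$, and
$$
\int_0^{\ell_z}\big(1-du(\dot\gamma_z)\big)=\ell_z-c\cdot z\le C .
$$
The integrand is nonnegative, and it is at least $\varepsilon$ on the translates of $B(x,3\varepsilon)$. So on $[0,\ell_z]$ the geodesic spends a time at most $N=C/\varepsilon$ in these balls.

Take $W=\{x\}\subset\mathbb T^n$ and $L=4T$. For $1\le i\le T$, the times $-i$ and $\ell_z-i$ are marked for the geodesic $\gamma_z(i+\cdot)$. By Lemma 2.1, within one packet the integers $i$ and $\lfloor\ell_z\rfloor$ take boundedly many values. If two members share these values, the lifts $\gamma_z$ and $\gamma_{z'}$ start at $x$ simultaneously and remain close, so $|z-z'|\le C$.

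A packet thus contains boundedly many of our $T\,|Z|$ geodesics, and
$$
G_{8T}(\varepsilon)\ge T^2\nu(T)/C.
$$
The upper box dimension of $\Sigma_{x,\varepsilon}$ is therefore at most $h_{\rm pol}(\phi)-2$. The same bound follows for the Hausdorff dimension of $\Sigma$. ∎

## 5. The polynomial entropy for the three-torus

This section is devoted to Theorem 2. By Lemma 2.2 we may assume that $M=\mathbb T^3$. By Theorem 3 we may assume that $\dim_H\Sigma<1$, so that $\Sigma$ is totally disconnected.

### 5.1. The facets of the dual ball

**Lemma 5.1.** *Let $w$ be a $C^{1,1}$ function on $\mathbb R^3$, and let $A$ be a union of geodesics on which $dw=0$. Then $w(A)$ has measure zero.*

*Proof.* The function $w$ is constant along each of these geodesics. Each of them meets one of the countably many planes $\{x_i=q\}$, $q\in\mathbb Q$. The critical values of a $C^{1,1}$ function on a plane have measure zero [Ba93]. ∎

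**Lemma 5.2.** *The set $\mathcal G$ is closed.*

*Proof.* Let $c_k\in\mathcal G$ tend to $c$. By (B), after extraction, $X_{c_k}$ tends uniformly to $\nabla u$, where $u$ is a solution of class $c$. Suppose that $c$ is not full, and let $u'$ be the $C^{1,1}$ subsolution given by (A).

The periodic function $w=u-u'$ has critical set $\mathcal A(c)$, so it is not constant. By Lemma 5.1, its range contains a nontrivial closed interval $J$ of regular values. On $w^{-1}(J)$ we have $dw(\nabla u)=1-du'(\nabla u)>0$. Hence $dw(X_{c_k})\ge\delta>0$ there, for large $k$.

Let $\chi$ be smooth, nondecreasing and nonconstant, with $\chi'$ supported in $J$. For small $s>0$,
$$
|d(u_{c_k}-s\,\chi\circ w)|^2\le1-s\delta\,\chi'(w).
$$
This is a subsolution of class $c_k$ which is not a solution, a contradiction. ∎

A *facet* is a two-dimensional face $F$ of $\mathcal B$. We write $F^\circ$ and $\partial F$ for its relative interior and boundary.

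**Proposition 5.1.** *The set $\partial\mathcal B\setminus\mathcal G$ is nonempty, and it is the union of the interiors of the facets. Each facet is strictly convex, and two facets share at most one point. For each $r>0$, only finitely many facets have diameter at least $r$.*

*Proof.* The set $U=\partial\mathcal B\setminus\mathcal G$ is open, and it is nonempty by Lemma 4.1. For $c\in U$, the normals of $c$ form a convex subset of $\Sigma$, hence a single point. This point depends continuously on $c$, so it is constant on each component of $U$. Each component therefore lies in the interior of a facet.

Conversely, interior points of facets are not extreme, so they belong to $U$. The components of $U$ are thus exactly the sets $F^\circ$. The points of $\partial F$ are then full, hence extreme. This gives strict convexity and the assertion on intersections.

Suppose that infinitely many facets have chords of length at least $r$. A subsequence of these chords tends to a segment of $\partial\mathcal B$. Its midpoint is not extreme, so it lies in some open set $F^\circ$. Then $F^\circ$ meets other facets, which is impossible. ∎

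### 5.2. Walls

Fix a facet $F$, with normal $h_0$, and three distinct classes $c_1,c_2,c_3\in\partial F$. Put
$$
c_0=\tfrac13(c_1+c_2+c_3)\in F^\circ,\qquad u_0=\tfrac13(u_{c_1}+u_{c_2}+u_{c_3}),\qquad A=\{|du_0|=1\}.
$$
The set $A$ is where $X_{c_1}=X_{c_2}=X_{c_3}$. It is thus a union of geodesics, and it contains $\mathcal A(c_0)$.

Fix $a\in\mathcal A(c_0)$, and put $v_0=\nabla u_0(a)$. For each $c\in\partial F$, the class $c_0$ lies strictly between $c$ and another class of $\partial F$. Applying (A) to the corresponding convex combination of solutions gives
$$
X_c(a)=v_0\qquad\text{for all }c\in\partial F. \tag{3}
$$

Set $f=(u_{c_1}-u_0,\,u_{c_2}-u_0)$ and $\pi=(c_1-c_0,\,c_2-c_0)$. The linear map $\pi:\mathbb R^3\to\mathbb R^2$ has kernel $\mathbb Rh_0$. Moreover $f-\pi$ is periodic, and $df=0$ on $A$.

**Lemma 5.3.** *The group $\pi(\mathbb Z^3)$ is a lattice in $\mathbb R^2$.*

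*Proof.* Along a geodesic of $A$, $f$ is constant and $u_0$ increases at unit speed. Such a geodesic therefore meets the plane $\ker c_0$, on which $f$ is proper. Hence $f(A)=f(A\cap\ker c_0)$ is closed.

This set is invariant under $\pi(\mathbb Z^3)$, hence under its closure. If the group were not discrete, $f(A)$ would contain a line. This contradicts Lemma 5.1, applied to the components of $f$. Finally, the group spans $\mathbb R^2$. ∎

Composing $f$ with a linear map, we assume that $\pi(\mathbb Z^3)=\mathbb Z^2$. The sets $f_i(A)$ are compact modulo $1$ and have measure zero. Choose short nontrivial closed intervals $J_i$ with $J_i+\mathbb Z$ disjoint from $f_i(A)$. The *walls* are the closed periodic set
$$
W=f_1^{-1}(J_1+\mathbb Z)\cup f_2^{-1}(J_2+\mathbb Z).
$$

Let $\chi_i$ be nondecreasing Lipschitz functions with $\chi_i(s+1)=\chi_i(s)+1$, taking integer values outside $J_i+\mathbb Z$. Put $\hat f=(\chi_1\circ f_1,\chi_2\circ f_2)$, normalized so that $\hat f(a)=0$. Then $\hat f-\pi$ is periodic. Outside $W$, the map $\hat f$ is locally constant with values in $\mathbb Z^2$.

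Since $W\cap A=\emptyset$, we can fix $\varepsilon,\delta>0$ such that $|du_0|\le1-2\delta$ on the closed $4\varepsilon$-neighbourhood of $W$. As in Section 2, $W'$ is the open $3\varepsilon$-neighbourhood of $W$.

For a geodesic $\gamma$ of $\mathbb R^3$, write $P(t)=\hat f(\gamma(t))$, and let $m(s,t)$ be the time spent in $W'$ during $[s,t]$. Clearly
$$
|P(t)-P(s)|\le C\,m(s,t). \tag{4}
$$
We say that $\gamma$ is *$\eta$-guided* if, for some fixed $c\in\partial F$, we have $|\dot\gamma-X_c(\gamma)|\le\eta$ at all times. Such geodesics need not be minimizing, but they satisfy a converse of (4).

**Lemma 5.4.** *There are $\eta\in(0,1)$ and $C$ such that every $\eta$-guided geodesic satisfies*
$$
m(s,t)\le C\big(1+|P(t)-P(s)|\big)\qquad\text{for all }s\le t. \tag{5}
$$

*Proof.* The set $\partial F$ is compact and $c\mapsto X_c$ is continuous. So it is enough to find $\eta$ and $C$ for one $c\in\partial F$.

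Put $w=u_c-u_0$. Its linear part vanishes on $h_0$, so
$$
|w(y)-w(x)|\le C(1+|\hat f(y)-\hat f(x)|). \tag{6}
$$
The critical set of $w$ is where $X_c=X_{c_1}=X_{c_2}=X_{c_3}$, a union of geodesics. So almost every value of $w$ is regular. Outside this set, $dw(X_c)=1-du_0(X_c)>0$. On the closed $4\varepsilon$-neighbourhood of $W$, we have $dw(X_c)\ge2\delta$.

By Lemma 5.3, $K=\{\hat f=0\}$ is compact modulo the translations in $\mathbb Z^3\cap\ker\pi$, which preserve $w$. Choose a finite set $E$ of regular values which meets every open interval of length $\delta\varepsilon/2$ in the convex hull of $w(K)$. For small $\eta$, a unit vector $v$ within $\eta$ of $X_c$ satisfies $dw(v)>0$ on $K\cap w^{-1}(E)$. It also satisfies $dw(v)\ge\delta$ on the closed $4\varepsilon$-neighbourhood of $W$.

Let $\gamma$ be $\eta$-guided by $X_c$. We obtain two estimates.

1. On an interval where $\gamma$ avoids $W$, the function $w\circ\gamma$ decreases by at most $\delta\varepsilon/2$. Indeed, after an integer translation, this piece of $\gamma$ lies in $K$, where it crosses the levels of $E$ only upwards.
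2. If $\gamma(t')\in\overline{W'}$, then $w\circ\gamma$ increases by at least $\delta\varepsilon$ on $[t',t'+\varepsilon]$.

Let $t_1$ be the first time of $[s,t]$ at which $\gamma\in\overline{W'}$, and $t_{j+1}$ the first such time not smaller than $t_j+\varepsilon$. If this produces $k$ times, then $m(s,t)\le k\varepsilon$. The two estimates give
$$
w(\gamma(t))-w(\gamma(s))\ge k\delta\varepsilon/2-C.
$$
Together with (6), this proves (5). ∎

We fix this $\eta$, and from now on simply say *guided*.

### 5.3. A family of guided geodesics

By Lemma 5.2 and Tietze's theorem, $(c,x)\mapsto X_c(x)$ extends continuously to $\partial\mathcal B\times\mathbb T^3$. Choose $r_0>0$ with the following property. If $c\in\partial\mathcal B$ is within $3r_0$ of $\bar c\in\partial F$, then $c\cdot h_0\ge\frac12$, the field $X_c$ has no zero, and $X_c/|X_c|$ is everywhere within $\eta$ of $X_{\bar c}$.

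By Proposition 5.1, there is a closed arc $I\subset\partial F$ which meets no other facet of diameter at least $r_0$, and whose two endpoints $c_-\ne c_+$ lie on no other facet. Let $\xi$ be the linear form on $\mathbb R^2$ with $\xi\circ\pi=c_+-c_-$, and put
$$
\psi(y)=\frac{\xi(y)}{1+|y|}.
$$
The next two lemmas are proved in Appendices A and B.

**Lemma 5.5.** *For a full class $c$, let $P$ be associated with the integral curve of $X_c$ passing through $a$ at time $0$.*

*(i) There are $\kappa,r_1,R_0>0$ such that $\pm\psi(P(t))\ge2\kappa$ whenever $|c-c_\pm|\le r_1$, $t\ge0$ and $|P(t)|\ge R_0$.*

*(ii) On a compact subset of $\mathcal G\setminus F$ where $c\cdot h_0\ge\frac12$, we have $|P(t)|\to\infty$ uniformly as $|t|\to\infty$.*

**Lemma 5.6.** *Let $Q=[0,1]^2$. There is a continuous map $\mathbf c:Q\to\partial\mathcal B\setminus F^\circ$ such that:*

*(a) $\mathbf c(\partial Q)\subset\mathcal G$;*

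*(b) $\mathbf c(q_1,0)\in\partial F$, $\ \mathbf c(q_1,1)\notin F$, $\ |\mathbf c(0,q_2)-c_-|\le r_1$ and $|\mathbf c(1,q_2)-c_+|\le r_1$;*

*(c) $\mathbf c(Q)$ lies within $2r_0$ of $\partial F$, and each facet whose interior meets $\mathbf c(Q)$ has diameter less than $r_0$.*

Put $Y_q=X_{\mathbf c(q)}/|X_{\mathbf c(q)}|$ and $V(q)=Y_q(a)$. By (3), $V$ takes its values in the unit sphere at $a$ with $-v_0$ removed. We identify this set with $\mathbb R^2$. Let $\gamma_v$ denote the geodesic with initial vector $v$ at $a$.

The integral curves of $Y_q$ need not be geodesics when $\mathbf c(q)$ is not full. The following lemma gets around this difficulty.

**Lemma 5.7.** *If $v\in V(\partial Q)$, or if $v\notin V(\partial Q)$ and $\deg(V,Q,v)\ne0$, then $\gamma_v$ is guided.*

*Proof.* If $v=V(q)$ with $\mathbf c(q)$ full, then $\gamma_v$ is an integral curve of $Y_q$, and it is guided by (c). This covers the case $v\in V(\partial Q)$.

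Otherwise the compact set $V^{-1}(v)$ is covered by finitely many of the disjoint open sets $O=\mathbf c^{-1}(F'^\circ)$, where $F'$ is a facet. By additivity, $\deg(V,O,v)\ne0$ for one of them.

For $q\in\partial O$, the class $\mathbf c(q)$ is full. Hence $\dot\gamma_v(t)\ne Y_q(\gamma_v(t))$ for all $t$, since equality at one time would imply equality at time $0$. Trivialize the unit tangent bundle along $\gamma_v$ by parallel transport. By homotopy invariance, the map $q\mapsto Y_q(\gamma_v(t))$ has nonzero degree on $O$ at $\dot\gamma_v(t)$, for every $t$.

So at each time, $\dot\gamma_v(t)=Y_q(\gamma_v(t))$ for some $q\in O$. By (c), all of $F'$ lies within $3r_0$ of one class of $\partial F$. Thus $\gamma_v$ is guided. ∎

For a guided geodesic through $a$ at time $0$, and for $0\le t\le t'$, (4) and (5) give $|P(t)|\le C(1+|P(t')|)$. We fix $R$ with $R^2\notin\mathbb Z$, so large that
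$$
|P(t)|=R\ \Longrightarrow\ |P(t')|\ge R_0\quad\text{for all }t'\ge t\ge0. \tag{7}
$$
By Lemma 5.5(ii), there is $t_0$ such that the geodesics $\gamma_{V(q_1,1)}$ satisfy $|P(t)|>R$ for $|t|\ge t_0$.

**Proposition 5.2.** *Let $\sigma\ge2t_0$, $T>0$ and $|\lambda|\le\kappa T$. There are a guided geodesic with $\gamma(0)=a$ and a time $t\in[0,\sigma]$ such that*
$$
|P(t-\sigma)|=|P(t)|=R,\qquad\int_t^{t+T}\psi(P(s))\,ds=\lambda .
$$

*Proof.* Write $P_v=\hat f\circ\gamma_v$, and define a continuous map $\Xi:\mathbb R^2\times\mathbb R\to\mathbb R^3$ by
$$
\begin{aligned}
\Xi_1(v,t)&=|P_v(t)|-|P_v(t-\sigma)|,\\
\Xi_2(v,t)&=\max\big(|P_v(t)|,|P_v(t-\sigma)|\big)-R,\\
\Xi_3(v,t)&=\int_t^{t+T}\psi(P_v(s))\,ds-\lambda .
\end{aligned}
$$
We examine $\Xi\circ(V\times\mathrm{id})$ on the faces of the box $Q\times[0,\sigma]$.

- Since $P_v(0)=0$, we have $\Xi_1\le0$ on $\{t=0\}$ and $\Xi_1\ge0$ on $\{t=\sigma\}$. If $\Xi_1=0$ on one of these faces, then $\Xi_2=-R$.
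- On $\{q_2=0\}$, (3) gives $V=v_0$. This geodesic lies in $A$, so $P\equiv0$ and $\Xi_2<0$.
- On $\{q_2=1\}$ we have $\Xi_2>0$, because $\max(t,\sigma-t)\ge t_0$.
- At a point of $\{q_1=0\}$ where $\Xi_1=\Xi_2=0$, (7) and Lemma 5.5(i) give $\Xi_3\le-2\kappa T-\lambda<0$. In the same way, $\Xi_3>0$ at such points of $\{q_1=1\}$.

In particular, there is no zero on the boundary. Add $k(2q_1-1)(|\Xi_1|+|\Xi_2|)$ to the third component, with $k$ increasing from $0$. This homotopy does not change the zeros. For large $k$, by compactness, the third component is negative on all of $\{q_1=0\}$ and positive on all of $\{q_1=1\}$. The linear homotopy to $(2t-\sigma,\,2q_2-1,\,2q_1-1)$ then has no zero on the boundary. Hence $\Xi\circ(V\times\mathrm{id})$ has degree $\pm1$ at $0$.

By the product formula [De85, Theorem 5.1], this degree equals
$$
\sum_{\mathcal O}\deg(V\times\mathrm{id},\,Q\times[0,\sigma],\,\mathcal O)\,\deg(\Xi,\mathcal O,0),
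$$
where $\mathcal O$ runs over the bounded components of the complement of the image of the boundary of the box. Some term is nonzero. So $\Xi$ has a zero $(v,t)$ at which $V\times\mathrm{id}$ has nonzero degree. This means that $0<t<\sigma$ and $\deg(V,Q,v)\ne0$. By Lemma 5.7, $\gamma_v$ is guided. ∎

### 5.4. Proof of Theorem 2

Let $T$ be a large integer, and let $i,j\in[t_0,T]$ be integers. Let $\lambda\in[-\kappa T,\kappa T]$ be a multiple of $C_0\log T$, where $C_0$ will be fixed below. There are at least $T^3/(C\log T)$ such triples.

Apply Proposition 5.2 with $\sigma=i+j$, and shift time. For each triple we get a guided geodesic such that $P$ vanishes at some time of $[-i,j]$, and
$$
|P(-i)|=|P(j)|=R,\qquad\int_j^{j+T}\psi(P(s))\,ds=\lambda .
$$
We claim that a $2T$-packet contains the projections of only boundedly many of these geodesics.

Since $R^2\notin\mathbb Z$, the points $\gamma(-i)$ and $\gamma(j)$ lie in $W$. By (5), $m(-i,j)\le N:=C(1+2R)$. So the times $-i$ and $j$ are marked. By Lemma 2.1, the pair $(i,j)$ takes boundedly many values in a packet. We fix one of them.

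For two of the remaining geodesics $\gamma,\gamma'$, there is $z\in\mathbb Z^3$ such that $\gamma$ and $\gamma'+z$ are $2\varepsilon$-close on $[-2T,2T]$. At time $j$ we find $|\pi(z)|\le2R+C$. These geodesics therefore fall into boundedly many classes, within each of which $\pi(z)=0$.

Let $\gamma$ and $\gamma'$ be in the same class. Then $|P-P'|\le C$ on $[-2T,2T]$, and $P(s)=P'(s)$ whenever $\gamma(s)\notin W'$. Since $|\nabla\psi(y)|\le C/(1+|y|)$,
$$
|\lambda-\lambda'|\le C\int_j^{j+T}\frac{\mathbf 1_{W'}(\gamma(s))}{1+|P(s)|}\,ds .
$$
Applying (5) from a time of $[-i,j]$ at which $P=0$ gives $m(j,s)\le C(1+|P(s)|)$. Hence
$$
|\lambda-\lambda'|\le C\int_j^{j+T}\frac{\partial_s m(j,s)}{1+m(j,s)}\,ds\le C\log(1+T).
$$
This last constant does not depend on $C_0$. For $C_0$ large we get $\lambda=\lambda'$, which proves the claim. Consequently
$$
G_{4T}(\varepsilon)\ge\frac{T^3}{C\log T},
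$$
and $h_{\rm pol}(\phi)\ge3$. ∎

**Example 5.1.** The tori of revolution studied in [La11] have $h_{\rm pol}=2$. By Lemma 2.2 and Theorem 2, their products with a circle have $h_{\rm pol}=3$. So Theorem 2 is sharp.

## Appendix A. Proof of Lemma 5.5

Let $\gamma$ be the integral curve of $X_c$ with $\gamma(0)=a$. Put $\Delta=\gamma(t)-a$ if $t\ge0$, and $\Delta=a-\gamma(t)$ if $t\le0$. The solution $u_c$ increases at unit speed along $\gamma$, and all subsolutions are $1$-Lipschitz. So
$$
|t|=c\cdot\Delta+O(1),\qquad |t|\ge c'\cdot\Delta-C\quad\text{for all }c'\in\mathcal B.
$$
Write $\Delta=s\,h_0+\Delta'$ with $\Delta'\in\ker c_0$. Then $\pi(\Delta')=\operatorname{sign}(t)P(t)+O(1)$, so $1+|\Delta'|$ and $1+|P(t)|$ are comparable. For $c'\in F$, the two relations above give
$$
(c-c')\cdot\Delta'\ge(1-c\cdot h_0)\,s-C, \tag{8}
$$
$$
|t|=(c\cdot h_0)\,s+O(1+|\Delta'|). \tag{9}
$$

*Proof of (ii).* Here $1-c\cdot h_0$ has a positive lower bound. So (8) gives $s\le C(1+|\Delta'|)$, and then (9) gives $|t|\le C(1+|P(t)|)$.

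*Proof of (i).* We treat $c_+$, the other case being symmetric. If the assertion fails, there is a sequence with $c\to c_+$, $t\ge0$, $|\Delta'|\to\infty$, $\Delta'/|\Delta'|\to e$ and $\limsup\psi(P(t))\le0$.

By (9), $s\ge-C(1+|\Delta'|)$. Also $0\le1-c\cdot h_0\to0$. Dividing (8) by $|\Delta'|$, we obtain $(c_+-c')\cdot e\ge0$ for all $c'\in F$.

The unit vector $e$ lies in $\ker c_0$, so $c'\mapsto c'\cdot e$ is not constant on $F$. By strict convexity, $c_+$ is its only maximum on $F$. Thus
$$
\lim\psi(P(t))=\frac{(c_+-c_-)\cdot e}{|\pi(e)|}>0,
$$
a contradiction. ∎

## Appendix B. Proof of Lemma 5.6

Let $\iota:[0,1]\to I$ be a Lipschitz parametrization from $c_-$ to $c_+$. For $\theta>0$, let $\mathbf c_\theta(q)$ be the radial projection on $\partial\mathcal B$ of
$$
\iota(q_1)+\theta q_2\,(\iota(q_1)-c_0).
$$
This map is Lipschitz. It sends $\{q_2=0\}$ to $I$, and it avoids $F$ for $q_2>0$. By Proposition 5.1 and the choice of $I$, we can take $\theta$ so small that the following hold.

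- The image lies within $r_0$ of $I$, and the facets other than $F$ which meet it have diameter less than $r_0$.
- The images of the sides $\{q_1=0\}$ and $\{q_1=1\}$ lie within $r_1/2$ of $c_-$ and $c_+$ respectively, and the facets other than $F$ which meet them have diameter less than $r_1/2$.

It remains to push the curve $\Gamma=\mathbf c_\theta(\partial Q)$ out of the interiors of the facets. This curve is compact and has zero area. In each facet $F'\ne F$, choose a point $p\in F'^\circ\setminus\Gamma$. If $F'$ touches $F$ at $c_*$, take $p$ so close to $c_*$ that the segment $[p,c_*]$ misses the image of $\{q_2=1\}$.

Take a small homothetic copy of $F'$, with centre $p$, which is disjoint from $\Gamma$. Let $\Pi:F'\to F'$ dilate this copy onto $F'$, and project the rest of $F'$ onto $\partial F'$ radially from $p$. Extend $\Pi$ by the identity on $\mathcal G\cup F$. The resulting map is continuous, because only finitely many facets have diameter above any given bound.

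Put $\mathbf c=\Pi\circ\mathbf c_\theta$. Property (a) holds by construction. The map $\Pi$ moves points only within their own facet, which gives (c) and the estimates in (b). Finally, the only points of $F'$ sent to $c_*$ lie on $[p,c_*]$, so $\mathbf c(q_1,1)\notin F$. ∎
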